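\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}

\title[Uniqueness for the random-cluster model on amenable graphs]
{The uniqueness conjecture for the\\random-cluster model on amenable graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Random-cluster model, Potts model, Gibbs measures, free energy, amenability}

\begin{document}

\begin{abstract}
The free and wired random-cluster measures on $\Z^d$ are conjectured to
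coincide away from the critical point. We show that this statement is false
for amenable quasi-transitive graphs: for every real $q>2$, there are doubly
periodic graphs with arbitrarily many first-order transitions inside the
supercritical phase. We also show that it is true on every amenable
transitive graph once $q$ is large, in which case the ordered Potts model has
exactly $q$ ergodic Gibbs measures. Both results rest on a Peierls estimate
which is obtained from the supermodularity of the free energy, without
reflection positivity or cluster expansions.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Uniqueness away from the critical point}
The random-cluster model with edge-weight $p$ and cluster-weight $q\geq1$ has
a smallest and a largest infinite-volume measure: the free measure $\phi^0$
and the wired measure $\phi^1$. On an amenable quasi-transitive graph, a value
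of $p$ at which they differ is a point of first-order transition, and
convexity of the free energy implies that there are at most countably many
such values \cite{Gri06,Jon99}. The \emph{uniqueness conjecture}, formulated
for $\Z^d$ in \cite[Section~5.3]{Gri06}, says that the only candidate is the
critical point $p_c$.

The subcritical phase is classical, so the issue is whether a second
transition can occur after the infinite cluster has appeared. This has been
excluded on $\Z^2$, by duality and the identification of the critical point
\cite{BD12}, and on $\Z^d$ for large $q$, by Pirogov--Sinai theory
\cite{LMM91}. For $q=2$ it was excluded by Bodineau \cite{Bod06} on $\Z^d$,
and by Raoufi \cite{Rao20} on every amenable transitive graph. Raoufi's proof
uses no geometry beyond amenability, and he raises the corresponding question
for the Potts model: are there exactly $q$ ergodic Gibbs measures in the
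ordered phase? We are not aware of an earlier result for any $q>2$ at this
level of generality, nor of an amenable quasi-transitive graph on which
uniqueness was shown to fail above $p_c$.

\subsection{The cost of an interface}
To rule out an intermediate phase, or to produce a first-order transition,
one wants to know that an interface between two phases has a cost
proportional to its size. The difficulty is that the phases are not related
by a symmetry, so that the bulk terms on the two sides need not cancel.

There are two established remedies. Chessboard estimates, as used by
Koteck\'y and Shlosman \cite{KS82}, require reflections, and reflection
positivity fails for noninteger $q$ \cite{Bis98}. Pirogov--Sinai theory works
with connected contours, but minimal cutsets of an amenable transitive graph
need not be even coarsely connected \cite{Tim07}. We use instead that the free
partition function of a region, and a suitably normalized wired one, are both
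log-supermodular functions of that region. A covering argument then bounds
each of them by the exact bulk term, whatever the shape of the region.

\subsection{Main results}
We first disprove the uniqueness conjecture for amenable quasi-transitive
graphs. For every $q>2$ and every $k$ we construct a doubly periodic graph on
which $\phi^0\neq\phi^1$ at $k$ different supercritical values of $p$. The
underlying mechanism is familiar: a first-order transition of the Potts model
can survive an external field \cite{BBL89}. In our graphs the role of the
field is played by a sublattice which has already ordered.

We then prove that transitivity prevents this behaviour when $p$ exceeds a
threshold which does not depend on $q$. The conjecture follows for all large
$q$ on every amenable transitive graph, and so does a positive answer to
Raoufi's question for those $q$. We do not settle the conjecture for
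transitive graphs at the remaining values of $q$, and in particular not for
$\Z^d$.

\subsection{Structure}
Section~\ref{s_def} fixes notation and lists the known results that we use.
The theorems are stated in Section~\ref{s_main}. Section~\ref{s_free} contains
the bounds on partition functions. Transitive graphs are treated in
Section~\ref{s_trans}, and the periodic graphs are constructed in
Section~\ref{s_per}.

\section{Definitions}\label{s_def}

\subsection{Graphs}
Let $G=(V,E)$ be an infinite, connected, locally finite graph. For finite
$A\subset V$, write $E(A)$ for the set of edges with both endpoints in $A$,
and $\partial A$ for the set of edges with exactly one. A \emph{boundary
vertex} of $A$ is a vertex of $A$ incident to $\partial A$. The graph is
\emph{amenable} if it has a \emph{F\o lner sequence}, that is, a sequence of
finite sets with $|\partial\Lambda_n|/|\Lambda_n|\to0$. It is
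\emph{transitive} if its automorphism group has one orbit on $V$, and
\emph{quasi-transitive} if there are finitely many orbits. It is \emph{doubly
periodic} if $\Z^2$ acts freely on it by automorphisms with finitely many
orbits; such graphs are amenable. On a transitive graph, a measure is called
\emph{invariant} if it is preserved by some transitive group of automorphisms.

\subsection{The random-cluster model}\label{ss_rcm}
Fix $q\geq1$ and $p\in(0,1)$, and set $v:=p/(1-p)$. A configuration $\omega$
is identified with its set of open edges. On a finite graph its \emph{weight}
is $v^{|\omega|}q^{k(\omega)}$, where $k(\omega)$ is the number of clusters,
and the random-cluster measure is proportional to this weight. We also allow
weights $v_e$ which depend on the edge. For finite $\Lambda\subset V$, write
$\phi^0_\Lambda$ for the measure on $(\Lambda,E(\Lambda))$, and
$\phi^1_\Lambda$ for the measure on $E(\Lambda)\cup\partial\Lambda$ with all
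vertices outside $\Lambda$ identified.

The following facts may be found in \cite{Gri06,HJL02}. The measures are
stochastically increasing in the edge-weights and in the boundary condition.
Given all other edges, $e$ is open with probability between $v_e/(v_e+q)$ and
$v_e/(v_e+1)$. As $\Lambda\uparrow V$, the measures $\phi^0_\Lambda$ and
$\phi^1_\Lambda$ converge to measures $\phi^0$ and $\phi^1$, which are
automorphism-invariant and have trivial tail. Let $p_c$ be the supremum of
those $p$ for which $\phi^1$ has no infinite cluster. Whenever $\phi^1$ has no
infinite cluster, we have $\phi^0=\phi^1$. If $G$ is amenable and
quasi-transitive, then $\phi^0=\phi^1$ for all but countably many $p$
\cite{Jon99}, and hence $\phi^0$ almost surely has an infinite cluster for
$p>p_c$.

\subsection{Weak dependence and the DLR equation}
A boundary condition changes the number of clusters in $\Lambda$ by at most
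$|\partial\Lambda|$. A sample $\omega$ from $\phi^0$ therefore satisfies
\begin{equation}\label{eq_weak}
  \PP(\omega\cap E(\Lambda)=\eta)\leq e^{C|\partial\Lambda|}\phi^0_\Lambda(\eta)
  \qquad\text{for all finite $\Lambda$ and all $\eta\subset E(\Lambda)$},
\end{equation}
with $C=\log q$. This is the \emph{weak dependence} of \cite{LPS95}; see
\cite[Section~6.2]{LT20} for the random-cluster model.

If $G$ is amenable and quasi-transitive, then $\phi^0$ and $\phi^1$ have at
most one infinite cluster, by the argument of Burton and Keane \cite{BK89}.
Consequently they satisfy the following \emph{DLR equation}. Given the edges
which do not meet $\Lambda$, the set $\eta$ of open edges meeting $\Lambda$
has probability proportional to
\begin{equation}\label{eq_dlr}
  v^{|\eta|}\,
  q^{\#\{\text{finite clusters which meet $\Lambda$ or its neighbours}\}}.
\end{equation}
Indeed, by uniqueness and finite energy, the connections through the
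complement of $\Lambda$ are almost surely decided in a finite neighbourhood,
so that the finite-volume identity passes to the limit
\cite[Section~4.4]{Gri06}, \cite[Section~6.2]{LT20}.

\subsection{The Potts model}\label{ss_potts}
For integer $q\geq2$, the Potts model gives a factor $1+v$ to each
monochromatic edge of a colouring $\sigma\in\{1,\dots,q\}^V$. Given a sample
from a Gibbs measure, its \emph{Edwards--Sokal configuration} $\omega$ is
obtained by opening the monochromatic edges independently with probability
$p$. It satisfies \eqref{eq_weak} with $C=\log(1+v)$, because the law of
$\sigma$ on $\Lambda$ has density at most $(1+v)^{|\partial\Lambda|}$ relative
to the free Potts measure.

Conversely, take a measure which satisfies \eqref{eq_dlr}, give its infinite
cluster the colour $i$, and give the finite clusters independent uniform
colours. The result is a Gibbs measure, coupled with its Edwards--Sokal
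configuration. Write $\mu^i$ for the Gibbs measure so obtained from $\phi^1$.
It is the limit of the finite-volume measures with boundary colour $i$.

\subsection{Cutsets}
Suppose that $G$ is transitive, and fix a vertex $o$. Call a finite connected
set \emph{filled} if every component of its complement is infinite. The
boundaries of the filled sets containing $o$ are exactly the minimal cutsets
separating $o$ from infinity. Let $c_n$ be the number of such sets $A$ with
$|\partial A|=n$, and define
\[
  \kappa(G):=\sup\nolimits_{n\geq1}c_n^{1/n}.
\]
Easo, Severo, and Tassion \cite{EST24} proved that $\kappa(G)<\infty$ whenever
the critical probability of Bernoulli percolation on $G$ is less than one.

\section{Main results}\label{s_main}

\subsection{Periodic graphs}

\begin{theorem}\label{thm_per}
  For every real $q>2$ and every $k\geq1$, there are a doubly periodic simple
  graph and values $p_c<p_1<\dots<p_k<1$ such that $\phi^0\neq\phi^1$ at each
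  $p_j$. If $q$ is an integer, then at each $p_j$ the Potts model has at least
  $2q$ ergodic $\Z^2$-invariant Gibbs measures.
\end{theorem}

\subsection{Transitive graphs}

\begin{theorem}\label{thm_trans}
  Let $G$ be an amenable transitive graph, let $q\geq1$, and suppose that
  $p/(1-p)>\kappa(G)^2$ and $p>p_c$. Then $\phi^0=\phi^1$. If moreover
  $q\geq2$ is an integer, then every invariant Gibbs measure of the Potts
  model is a convex combination of $\mu^1,\dots,\mu^q$.
\end{theorem}

The first condition on $p$ does not involve $q$, and for large $q$ it is
implied by the second.

\begin{corollary}\label{cor_trans}
  For every amenable transitive graph there is a $q_0<\infty$ such that the
  following holds for $q>q_0$. We have $\phi^0=\phi^1$ for all $p\neq p_c$,
  and, if $q$ is an integer, the Potts model has exactly $q$ ergodic invariant
  Gibbs measures for all $p>p_c$. If the degree is $D$ and $\kappa(G)<\infty$,
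  then one may take $q_0=D^2(1+\kappa(G)^2)^D$.
\end{corollary}

\section{The free energy}\label{s_free}

The aim of this section is Lemma~\ref{lem_bounds}, which compares the
partition functions of an arbitrary region with the bulk free energy. The two
tools in the first subsection are used again in Section~\ref{s_per}.

\subsection{Supermodularity}
A positive function $F$ on the finite subsets of a set is
\emph{log-supermodular} if $F(A)F(B)\leq F(A\cup B)F(A\cap B)$. The number of
clusters is a supermodular function of the configuration, so the
random-cluster weight is log-supermodular. The four functions theorem of
Ahlswede and Daykin \cite{AD78} says that, if $w$ is log-supermodular and
$\cA$, $\cB$ are finite families of sets, then
\begin{equation}\label{eq_ad}
  w(\cA)\,w(\cB)\leq w(\cA\vee\cB)\,w(\cA\wedge\cB).
\end{equation}
Here $w(\cA)$ is the sum of $w$ over $\cA$, while $\cA\vee\cB$ and
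$\cA\wedge\cB$ consist of the unions and of the intersections of a member of
$\cA$ with a member of $\cB$.

The second tool is Shearer's inequality \cite{CGFS86}, together with its
familiar consequence on amenable graphs (compare \cite{DFR16}).

\begin{lemma}\label{lem_shearer}
  Let $F$ be log-supermodular.
  \begin{enumerate}
    \item If $F$ is translation-invariant on a finite torus $\T$, then
    $F(B)\leq F(\T)^sF(\varnothing)^{1-s}$, where $s=|B|/|\T|$.
    \item If $F$ is automorphism-invariant on an amenable transitive graph
    and $F(\varnothing)=1$, then along any F\o lner sequence
    \[
      \lim_{n\to\infty}|\Lambda_n|^{-1}\log F(\Lambda_n)
      =\sup_{A\neq\varnothing}|A|^{-1}\log F(A).
    \]
  \end{enumerate}
\end{lemma}

\begin{proof}
  Suppose that $A_1,\dots,A_m\subset\Lambda$ cover each point of $\Lambda$
  exactly $r$ times. Replacing two incomparable sets by their union and
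  intersection does not decrease $\prod_jF(A_j)$, and strictly increases
  $\sum_j|A_j|^2$. The process therefore ends in a chain, which must consist
  of $r$ copies of $\Lambda$ and $m-r$ empty sets. Thus
  \begin{equation}\label{eq_cover}
    \prod\nolimits_jF(A_j)\leq F(\Lambda)^rF(\varnothing)^{m-r}.
  \end{equation}
  For the first statement, apply this to the translates of $B$.

  For the second, fix $A\neq\varnothing$. By transitivity, each vertex lies in
  the same finite number $r$ of images of $A$ under automorphisms. The images
  contained in $\Lambda_n$ cover every vertex at most $r$ times, and all but
  $O(|\partial\Lambda_n|)$ vertices of $\Lambda_n$ exactly $r$ times. Their
  number is therefore $(r/|A|+o(1))|\Lambda_n|$. Complete the cover with
  $o(|\Lambda_n|)$ singletons. Now \eqref{eq_cover} gives
  $\liminf_n|\Lambda_n|^{-1}\log F(\Lambda_n)\geq|A|^{-1}\log F(A)$, and the
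  statement follows.
\end{proof}

\subsection{Free and wired regions}
Let $G$ be amenable and transitive, of degree $D$. For $\omega\subset E(A)$,
let $k^0(\omega)$ be the number of components of $(A,\omega)$, and let
$k^1(\omega)$ be the number of those which contain no boundary vertex of $A$.
Define
\[
  Z^b(A):=\sum_{\omega\subset E(A)}v^{|\omega|}q^{k^b(\omega)},
  \qquad b\in\{0,1\}.
\]

\begin{lemma}\label{lem_bounds}
  There is an $f\in\mathbb R$ such that
  $|\Lambda_n|^{-1}\log Z^0(\Lambda_n)\to f$ along every F\o lner sequence,
  and such that every finite $A\subset V$ satisfies
  \[
    Z^0(A)\leq e^{f|A|}
    \qquad\text{and}\qquad
    Z^1(A)\leq v^{-|\partial A|/2}e^{f|A|}.
  \]
\end{lemma}

\begin{proof}
  For finite $\eta\subset E$, let $r(\eta)$ be the size of a maximal forest in
  $\eta$, and let $c(\eta)$ be the number of finite components of
  $(V,E\setminus\eta)$. The function $r$ is submodular. The function $c$ is
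  supermodular, as one sees by identifying all vertices outside a large ball.
  Since $E(A)\cup E(B)\subset E(A\cup B)$ and $E(A)\cap E(B)=E(A\cap B)$,
  inequality \eqref{eq_ad} shows that
  \[
    Z^0(A)=q^{|A|}\sum_{\eta\subset E(A)}v^{|\eta|}q^{-r(\eta)}
    \qquad\text{and}\qquad
    \hat Z(A):=v^{D|A|/2}\sum_{\eta\subset E(A)}v^{-|\eta|}q^{c(\eta)}
  \]
  are log-supermodular in $A$. Both are automorphism-invariant and equal one
  at $\varnothing$. Lemma~\ref{lem_shearer} gives the limit $f$ and the first
  inequality; $f$ is finite because $Z^0(A)\leq q^{|A|}(1+v)^{D|A|/2}$.

  Substitute $\eta=E(A)\setminus\omega$ and use $D|A|=2|E(A)|+|\partial A|$ to
  obtain
  \[
    \hat Z(A)=v^{|\partial A|/2}
    \sum_{\omega\subset E(A)}v^{|\omega|}q^{c(E(A)\setminus\omega)}.
  \]
  Moreover,
  $k^1(\omega)\leq c(E(A)\setminus\omega)\leq k^0(\omega)
  \leq k^1(\omega)+|\partial A|$.
  Hence $\log\hat Z(A)=\log Z^0(A)+O(|\partial A|)$, so that $\hat Z$ has the
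  same limit $f$. Lemma~\ref{lem_shearer} now gives
  $v^{|\partial A|/2}Z^1(A)\leq\hat Z(A)\leq e^{f|A|}$.
\end{proof}

\section{Uniqueness on transitive graphs}\label{s_trans}

In this section $G$ is amenable and transitive. We first show that an
invariant configuration contains no infinite interface, and then deduce
Theorem~\ref{thm_trans} and Corollary~\ref{cor_trans}.

\subsection{Absence of infinite interfaces}

\begin{proposition}\label{prop_interface}
  Suppose that $v>\kappa(G)^2$. Let $(\omega,S)$ have an invariant law, where
  $\omega$ satisfies \eqref{eq_weak} and $S$ is a union of infinite clusters
  of $\omega$. Then almost surely either $S$ is empty, or all components of
  the subgraph of $G$ induced by $V\setminus S$ are finite.
\end{proposition}

\begin{proof}
  Let $T$ be the union of the infinite components of $V\setminus S$. We must
  show that $T\in\{\varnothing,V\}$ almost surely. Every vertex outside $T$
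  with a neighbour in $T$ belongs to $S$, and every edge leaving $T$ is
  closed. All components of $T$ are infinite. The same holds for
  $V\setminus T$, since each finite component of $V\setminus S$ is adjacent
  to $S$.

  Let $\Lambda$ run through a F\o lner sequence. Suppose that
  $T\cap\Lambda=A$, and write $B:=\Lambda\setminus A$. The edges between $A$
  and $B$ are closed. A vertex of $B$ adjacent to $A$ lies in an infinite
  cluster which avoids $T$, and so it is connected within $B$ to a boundary
  vertex of $\Lambda$. Thus at most $|\partial\Lambda|$ clusters of
  $\omega\cap E(B)$ contain a boundary vertex of $B$. By \eqref{eq_weak} and
  Lemma~\ref{lem_bounds},
  \begin{equation}\label{eq_cost}
    \PP(T\cap\Lambda=A)
    \leq(qe^C)^{|\partial\Lambda|}\,\frac{Z^0(A)Z^1(B)}{Z^0(\Lambda)}
    \leq e^{o(|\Lambda|)}v^{-|\partial A|/2}
  \end{equation}
  uniformly in $A$. In the last step we used that $v>1$ and
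  $|\partial B|\geq|\partial A|-|\partial\Lambda|$.

  Next we count the possible values $A$ of $T\cap\Lambda$. Each component
  $A_j$ of $A$ contains a boundary vertex of $\Lambda$. Let $\bar A_j$ be the
  union of $A_j$ and the finite components of its complement. This set is
  filled, and it is contained in $T$ because $V\setminus T$ has no finite
  component. Therefore
  \[
    A=\Lambda\cap\bigcup\nolimits_j\bar A_j
    \qquad\text{and}\qquad
    \sum\nolimits_j|\partial\bar A_j|\leq|\partial A|.
  \]
  In other words, $A$ is specified by attaching at most one filled set to each
  boundary vertex of $\Lambda$. Fix $z$ with $v^{-1/2}<z<1/\kappa(G)$. Summing
  over the possible values of $A$, we get
  \[
    \sum\nolimits_Az^{|\partial A|}
    \leq\Big(1+\sum\nolimits_{n\geq1}c_nz^n\Big)^{|\partial\Lambda|}
    =e^{o(|\Lambda|)}.
  \]
  Together with \eqref{eq_cost}, this gives for each $\varepsilon>0$
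  \[
    \PP\big(|\partial(T\cap\Lambda)|\geq\varepsilon|\Lambda|\big)
    \leq e^{o(|\Lambda|)}(z\sqrt v)^{-\varepsilon|\Lambda|}\to0.
  \]
  Since $|\partial(T\cap\Lambda)|\leq D|\Lambda|$, its expectation is
  $o(|\Lambda|)$. By invariance, this expectation is at least $|\Lambda|$
  times the probability that $o$ lies in $T$ and has a neighbour outside $T$.
  That probability is therefore zero, and the proposition follows because $G$
  is connected.
\end{proof}

\subsection{Identification of the Gibbs measures}

\begin{proof}[Proof of Theorem~\ref{thm_trans}]
  Sample $\omega$ from $\phi^0$; it has an infinite cluster since $p>p_c$.
  Colour that cluster red. Independently colour each finite cluster red with
  probability $1/q$, and blue otherwise. By Proposition~\ref{prop_interface},
  all components of the set of blue vertices are finite.

  Call a finite set $\Lambda$ \emph{shielded} if all its neighbours in
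  $V\setminus\Lambda$ are red. Condition on the colours outside $\Lambda$ and
  on the edges which do not meet $\Lambda$, and suppose that $\Lambda$ is
  shielded. By \eqref{eq_dlr}, a compatible choice of the remaining open edges
  $\eta$ and the remaining colours has probability proportional to
  $v^{|\eta|}(q-1)^j$, where $j$ is the number of blue clusters in $\Lambda$.
  Summing over the colours shows that $\eta$ has law $\phi^1_\Lambda$.

  A finite union of shielded sets is shielded. Let $\Gamma_n$ be the largest
  shielded subset of the ball of radius $n$ around $o$. The event
  $\{\Gamma_n=\Lambda\}$ depends only on the colours outside $\Lambda$, and
  $\Gamma_n\uparrow V$ because the blue components are finite. Thus, for any
  local event $\cA$,
  \[
    \phi^0(\cA)
    =\lim_{n\to\infty}\mathbb E\big[\phi^1_{\Gamma_n}(\cA)\big]
    =\phi^1(\cA).
  \]

  Now let $\mu$ be an invariant Gibbs measure of the Potts model, with
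  Edwards--Sokal configuration $\omega$. We claim that $\omega$ almost surely
  has an infinite cluster. If not, condition on the tail event that all
  clusters are finite. Let $\Gamma_n'$ be the largest subset of the ball of
  radius $n$ whose boundary edges are all closed. Given $\Gamma_n'=\Lambda$,
  the configuration in $E(\Lambda)$ has law $\phi^0_\Lambda$, and
  $\Gamma_n'\uparrow V$. The conditional law of $\omega$ is then $\phi^0$,
  which contradicts $p>p_c$.

  Apply Proposition~\ref{prop_interface} to the union of the infinite clusters
  of colour $i$, for each $i$. Almost surely there is an $i$ such that all
  components of $\{\sigma\neq i\}$ are finite. For fixed $i$ this is a tail
  event, so conditioning $\mu$ on it yields a Gibbs measure. The argument with
  shielded sets, with the colour $i$ in place of red, identifies that measure
  as $\mu^i$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_trans}]
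  If $\kappa(G)=\infty$, then $p_c=1$ for every $q\geq1$, by \cite{EST24} and
  comparison with Bernoulli percolation, and there is nothing to prove.
  Otherwise, by Theorem~\ref{thm_trans}, it is enough to show that $\phi^1$
  has no infinite cluster when $v\leq\kappa(G)^2$ and $q>q_0$.

  Given the edges which are not incident to $x$, the probability that $x$ is
  not isolated is at most $(1+v)^D/q$, because opening edges at an isolated
  vertex removes at least one cluster. If the cluster of $o$ is infinite, then
  its vertex set contains an induced path of length $2n$ starting at $o$, and
  such a path contains $n$ pairwise nonadjacent vertices. The probability of
  this is at most $D^{2n}((1+v)^D/q)^n$, which tends to zero.
\end{proof}

\section{Nonuniqueness on periodic graphs}\label{s_per}

Fix $q>2$ and $k\geq1$. It is convenient to work first with \emph{networks}:
graphs whose edges carry rational couplings $J_e>0$, and have weights
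$v_e=e^{\beta J_e}-1$ at inverse temperature $\beta$. We build a finite
network which acts as a two-state switch, arrange $k$ layers of switches over
a percolating copy of $\Z^2$, and prove that each layer has a first-order
transition. The couplings are removed at the end.

\subsection{Switches}
The next lemma is the only place where we need $q>2$.

\begin{lemma}\label{lem_complete}
  There are rationals $0<a<b$ and a $\theta>0$ with the following property.
  Let $L$ be the size of the largest cluster on the complete graph $K_n$ with
  couplings $1/n$. Then for each $\varepsilon>0$, as $n\to\infty$,
  \[
    \PP_a(L>\varepsilon n)\to0,\qquad
    \PP_b(L<\theta n)\to0,\qquad
    \sup_{\beta\leq b}\PP_\beta(\varepsilon n<L<\theta n)\to0.
  \]
\end{lemma}

\begin{proof}
  Comparison with the Erd\H os--R\'enyi graph gives the first limit with
  $a=1/2$. Bollob\'as, Grimmett, and Janson \cite{BGJ96} proved that, if
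  $p=\lambda/n$ with
  \[
    \lambda>\lambda_q:=2\,\frac{q-1}{q-2}\log(q-1),
  \]
  then $L/n$ converges in probability to a positive constant. We have
  $1<\lambda_q<q$; the upper bound is the inequality $2\log x<x-1/x$ at
  $x=q-1>1$. Fix a rational $b\in(\lambda_q,q)$. By monotonicity, the second
  limit holds for all small $\theta$. Choose $\theta$ so small that also
  $\theta+1/q<r<1/b$ for some $r$.

  For the third limit we use the colouring argument of \cite{BGJ96}. Colour
  the clusters red independently with probability $1/q$. Given the set of red
  vertices, the configuration on it is Bernoulli percolation with parameter
  $1-e^{-\beta/n}\leq b/n$. As $rb<1$, the probability that there are at most
  $rn$ red vertices, and also a red cluster of size greater than
  $\varepsilon n$, tends to zero uniformly in $\beta\leq b$. On the other
  hand, fix a configuration with $\varepsilon n<L<\theta n$. A given largest
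  cluster is red with probability $1/q$, and in that case the expected number
  of red vertices is at most $(\theta+1/q)n$. By Markov's inequality, the
  event in question has conditional probability at least
  $q^{-1}(1-(\theta+1/q)/r)>0$. The third limit follows.
\end{proof}

Consider a finite connected network with $m\geq2$ distinguished vertices,
called \emph{terminals}. A configuration of its edges is \emph{on} if it
connects all terminals, \emph{off} if it connects no two of them, and
\emph{faulty} otherwise.

\begin{lemma}\label{lem_switch}
  For all $m\geq2$ and $\delta>0$ there is such a network, called a
  \emph{switch}, whose random-cluster measure satisfies the following for
  every way of identifying some of the terminals:
  \begin{enumerate}
    \item it is faulty with probability at most $\delta$ if $a\leq\beta\leq b$,
    \item it is off with probability at least $1-\delta$ if $\beta\leq a$,
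    \item it is on with probability at least $1-\delta$ if $\beta\geq b$.
  \end{enumerate}
\end{lemma}

The identifications affect the measure, but not the meaning of on and off.
Thus, if a switch is attached to a larger network along its terminals, then
the three bounds hold conditionally on all edges outside the switch.

\begin{proof}
  Identifying terminals multiplies probabilities by at most $q^m$, so we may
  ignore the identifications at the price of decreasing $\delta$. By
  monotonicity it suffices to consider $\beta\in[a,b]$.

  Take $K_n$ with couplings $1/n$, and join each terminal to each of its
  vertices by an edge of coupling $R/n$, where $R$ is an integer. The marginal
  on $K_n$ has density at most $e^{bRm}$ relative to the measure of
  Lemma~\ref{lem_complete}. For fixed $R$, it therefore obeys the same three
  limits. For large $n$, each edge at a terminal is open with conditional
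  probability between $aR/(2qn)$ and $bR/n$.

  Condition on the configuration in $K_n$. If $L\geq\theta n$, then the switch
  fails to be on with probability at most $me^{-aR\theta/(2q)}$. If
  $L\leq\varepsilon n$, then the probability that two terminals have open
  edges into a common cluster of $K_n$ is at most $m^2b^2R^2\varepsilon$, and
  otherwise the switch is off. Now choose first $R$ large, then $\varepsilon$
  small, and then $n$ large.
\end{proof}

\subsection{The periodic network}
Set $t:=2b/a$. The network depends on an integer $M$ and on
$\delta\in(0,1/4)$, which are chosen below. It has three kinds of parts.
\begin{enumerate}
  \item Each $x\in\Z^2$ carries a vertex $h_x$, called a \emph{hub}. The hubs
  of neighbouring sites are joined by an edge. Its coupling is so large that,
  at $\beta=a$, the number $v_e/(v_e+q)$ exceeds the critical probability of
  $\Z^2$.
  \item For each $x\in\Z^2$ and each \emph{layer} $j\in\{1,\dots,k\}$, there
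  is a copy of the switch with $4M+1$ terminals, with all its couplings
  divided by $t^j$. One terminal is $h_x$. The others form four groups of size
  $M$, one for each neighbour of $x$.
  \item For each pair of neighbouring sites and each layer, the two groups
  facing one another are joined by a perfect matching with couplings $1$. We
  call this matching a \emph{bundle}.
\end{enumerate}
The hubs percolate for all $\beta\geq a$. The intervals $I_j:=[at^j,bt^j]$ are
disjoint and lie to the right of $a$. We shall find a point of nonuniqueness
in each of them.

Fix $j$ and $\beta\in I_j$. Call the switches and bundles of layer $j$
\emph{active}, and the others \emph{passive}. A passive switch is
\emph{typical} if it is on and its layer is below $j$, or if it is off and its
layer is above $j$. By Lemma~\ref{lem_switch}, it is typical with conditional
probability at least $1/2$. Write $v:=e^\beta-1$ for the weight of an edge in
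a bundle, and
\[
  \gamma:=\frac{1+v}{1+v/q}.
\]
Then $\gamma\leq e^\beta$, and $\gamma$ is bounded away from one because
$\beta\geq a$.

\subsection{The Peierls estimate}
Place the network on the torus $\T=(\Z/N\Z)^2$, with $N\geq3$. Write $\phi_\T$
for its random-cluster measure, $Z(\cA)$ for the total weight of an event
$\cA$, and $Z$ for the partition function. Consider a partition $\T=A\cup B$
with $\ell\geq1$ edges of $\T$ between its parts. Let $\dot A$ be the set of
sites of $A$ adjacent to $B$, and define $\dot B$ likewise.

\begin{proposition}\label{prop_peierls}
  For every $\varepsilon>0$ one can choose $M$ and $\delta$ such that, for all
  $j$, all $\beta\in I_j$, all $N$, and all such partitions,
  \[
    \phi_\T(\text{no active switch in $\dot A$ is on, and all those in
    $\dot B$ are on})\leq\varepsilon^\ell.
  \]
\end{proposition}

The proof uses two lemmas. The first says that the weight factorizes across
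the partition, up to an error which does not grow with $M$ except at a set
$F\subset\dot A$ of exceptional sites. Set $C:=4^kq^2$.

\begin{lemma}\label{lem_factor}
  Fix $F\subset\dot A$. Let $\cA$ be an event which depends on the active
  switches in $A$, and which prescribes the state, on or off, of each of those
  in $\dot A\setminus F$. Let $\cB$ depend on the active switches in $B$, and
  prescribe the state of each of those in $\dot B$. Let $n(\cA,\cB)$ be the
  number of edges of $\T$ between $\dot A\setminus F$ and $\dot B$ for which
  both prescribed states are on. Then
  \[
    1\leq\frac{Z(\cA\cap\cB)}{X(\cA)\,Y(\cB)\,\gamma^{Mn(\cA,\cB)}}
    \leq C^\ell e^{4\beta M|F|},
  \]
  where $X(\cA)$ does not depend on $\cB$, and $Y(\cB)$ does not depend on
  $\cA$.
\end{lemma}

\begin{proof}
  We modify $Z(\cA\cap\cB)$ in three steps, none of which increases it. First
  identify the hubs of $\dot A\cup\dot B$; this loses a factor at most
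  $q^{2\ell}$. Next delete the active bundles between $F$ and $B$; this loses
  at most $e^{4\beta M|F|}$. Finally, require that all passive switches in
  $\dot A\cup\dot B$ are typical; this loses at most $2^{2k\ell}$.

  Now sum over the states of the remaining edges between $A$ and $B$. An edge
  between hubs has become a loop, and contributes a constant. If the switches
  at both ends of a bundle are on, then all its endpoints are already
  connected to the common hub, and the bundle contributes $(1+v)^M$. If one of
  the two switches is off, then each edge of the bundle is a bridge whenever
  it is open, and the bundle contributes $(1+v/q)^M$. The total contribution
  is a constant times $\gamma^{Mn(\cA,\cB)}$. What remains consists of two
  networks which share a single vertex, and so its weight factorizes.
\end{proof}

For $U\subset\T$, let $\cO_U$ be the event that all edges of the active
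switches in $U$ are open, and $\cC_U$ the event that they are all closed.
Define
\[
  W(U):=Z(\cO_U\cap\cC_{\T\setminus U}),
  \qquad s:=|B|/|\T|.
\]

\begin{lemma}\label{lem_reference}
  We have
  $W(\T)^{1-s}W(\varnothing)^s\leq(C^2q^{1/2}\gamma^{M/2})^\ell\,W(A)$.
\end{lemma}

\begin{proof}
  On $\cO_U\cap\cC_{\T\setminus U}$, an active bundle over an edge of $E(U)$
  acts as a single edge of weight $u:=(1+v)^M-1$ between two hubs. Every other
  active bundle contributes the factor $(1+v/q)^M$. For a set $H$ of edges of
  $\T$, let $Q(H)$ be the partition function of the network in which the
  active layer is removed, and an edge of weight $u$ is added between the hubs
  along each edge of $H$. Then
  \[
    W(U)=\alpha_0\,\alpha_1^{|U|}\,(1+v/q)^{-M|E(U)|}\,Q(E(U))
  \]
  for some constants $\alpha_0,\alpha_1>0$.

  The function $H\mapsto Q(H)(1+u/q)^{-|H|}$ is log-supermodular by
  \eqref{eq_ad}. It is also increasing, since adding an edge of weight $u$
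  multiplies a partition function by at least $1+u/q$. Its composition with
  $U\mapsto E(U)$ is therefore log-supermodular, and hence so is
  $W(U)\rho^{-|E(U)|}$, where
  \[
    \rho:=(1+u/q)(1+v/q)^{-M}\geq\gamma^M/q.
  \]
  Since $|E(B)|=2|B|-\ell/2$ and $|E(\T)|=2|\T|$, Lemma~\ref{lem_shearer}
  gives
  \[
    W(B)\leq\rho^{-\ell/2}\,W(\T)^sW(\varnothing)^{1-s}.
  \]
  On the other hand, apply Lemma~\ref{lem_factor} with $F=\varnothing$ to the
  four pairs formed from $\cO_A,\cC_A$ and $\cO_B,\cC_B$. Only
  $n(\cO_A,\cO_B)=\ell$ is nonzero, so that
  \[
    W(\T)W(\varnothing)\leq C^{2\ell}\gamma^{M\ell}\,W(A)W(B).
  \]
  The lemma follows by combining the last three displays.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_peierls}]
  For $F\subset\dot A$, let $\cA_F$ be the event that the active switches in
  $\dot A\setminus F$ are off. Let $\cB$ be the event that those in $\dot B$
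  are on. Decompose the event in the proposition according to the set $F$ of
  sites of $\dot A$ whose active switch is faulty. By Lemma~\ref{lem_switch},
  its probability is at most
  \begin{equation}\label{eq_faulty}
    \sum_{F\subset\dot A}\delta^{|F|}\,\phi_\T(\cA_F\cap\cB).
  \end{equation}

  Apply Lemma~\ref{lem_factor} to the four pairs formed from $\cA_F,\cO_A$ and
  $\cB,\cC_B$. We have $n(\cO_A,\cB)\geq\ell-4|F|$, and the other three
  exponents vanish. Using $\gamma\leq e^\beta$, we obtain
  \begin{align*}
    Z(\cA_F\cap\cB)\,W(A)
    &\leq C^{2\ell}e^{12\beta M|F|}\gamma^{-M\ell}\,
      Z(\cA_F\cap\cC_B)\,Z(\cO_A\cap\cB)\\
    &\leq C^{2\ell}e^{12\beta M|F|}\gamma^{-M\ell}\,Z(\cC_B)\,Z(\cO_A).
  \end{align*}
  The functions $U\mapsto Z(\cC_U)$ and $U\mapsto Z(\cO_U)$ are
  log-supermodular by \eqref{eq_ad}. Lemma~\ref{lem_shearer} therefore yields
  \[
    Z(\cC_B)\leq W(\varnothing)^sZ^{1-s}
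    \qquad\text{and}\qquad
    Z(\cO_A)\leq W(\T)^{1-s}Z^s.
  \]
  By Lemma~\ref{lem_reference} the bulk terms cancel, and we are left with
  \[
    \phi_\T(\cA_F\cap\cB)
    \leq e^{12\beta M|F|}\big(C^4q^{1/2}\gamma^{-M/2}\big)^\ell.
  \]
  Choose $M$ such that $2C^4q^{1/2}\gamma^{-M/2}\leq\varepsilon$ for all
  $\beta\geq a$, and then $\delta\leq e^{-12bt^kM}$. The sum
  \eqref{eq_faulty} has at most $2^\ell$ terms, and so it is at most
  $\varepsilon^\ell$.
\end{proof}

\subsection{Coexistence above the critical point}
The passage from a Peierls estimate to a first-order transition follows the
scheme of \cite{KS82}.

\begin{proof}[Proof of Theorem~\ref{thm_per}]
  Say that a site is on if its active switch is on. Suppose that $y\in\T$ is
  on and that $x\in\T$ is not. Remove from $\T$ the connected component of on
  sites which contains $y$. Let $A$ be the component of $x$ in what remains,
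  and set $B:=\T\setminus A$. Then $A$ and $B$ are connected, and the event of
  Proposition~\ref{prop_peierls} occurs.

  The number of partitions into two connected sets which separate $x$ from $y$
  and have $\ell$ crossing edges is at most $C_0^\ell$, for an absolute
  constant $C_0$. Indeed, the crossing edges form a minimal cut. If $\ell<N$,
  then their duals form a contractible circuit around $x$ or around $y$. If
  $\ell\geq N$, then the duals form at most two connected pieces, because
  disjoint noncontractible circuits on the torus are homologous modulo two,
  and there are at most $N^4\leq\ell^4$ ways to choose a root in each piece.
  Fix $\varepsilon$ with $\sum_{\ell\geq1}(C_0\varepsilon)^\ell\leq1/8$, and
  choose $M$ and $\delta$ accordingly. Then
  \begin{equation}\label{eq_order}
    \phi_\T(\text{$y$ is on and $x$ is not})\leq1/8
    \qquad\text{for all $x$, $y$, $N$, and all $\beta\in I_j$}.
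  \end{equation}

  The probability that a given site is on is continuous in $\beta$. It is at
  most $\delta$ at the left endpoint of $I_j$, and at least $1-\delta$ at the
  right endpoint. Hence it equals $1/2$ at some $\beta_N\in I_j$. Pass to a
  subsequence along which $\beta_N\to\beta^*\in I_j$, and suppose that
  $\phi^0=\phi^1$ at $\beta^*$. On a fixed finite set $\Lambda$, the measure
  $\phi_\T$ lies stochastically between $\phi^0_\Lambda$ and $\phi^1_\Lambda$
  for large $N$. Letting first $N\to\infty$ and then $\Lambda\uparrow V$, we
  see that the torus measures converge to $\phi^1$ on increasing local events.
  Under $\phi^1$, each site is therefore on with probability $1/2$, and by
  \eqref{eq_order} any two sites are both on with probability at least $3/8$.
  But tail triviality forces the latter probability to tend to $1/4$ as the
  sites separate. This contradiction shows that $\phi^0\neq\phi^1$ at
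  $\beta^*$.

  It remains to turn the network into a simple graph. Choose a positive
  integer $K$ such that all the numbers $KJ_e$ are integers, and replace each
  edge $e$ by $KJ_e$ internally disjoint paths of length two. Give every new
  edge the weight $w=p/(1-p)$, and declare $e$ open if one of its paths is
  open. By the series and parallel laws, this maps the free and wired measures
  of the new graph to those of the network at
  \[
    \beta=K\log\Big(1+\frac{w^2}{q+2w}\Big).
  \]
  This is an increasing bijection from $p\in(0,1)$ to $\beta\in(0,\infty)$.
  The network percolates at $\beta=a$, so the $k$ points of nonuniqueness
  found above correspond to $k$ distinct values $p_j>p_c$.

  Finally, let $q$ be an integer and $p=p_j$. Both $\phi^0$ and $\phi^1$ have
  an infinite cluster. Colouring them as in Section~\ref{ss_potts} gives $2q$
  Gibbs measures. They are ergodic, since each is a factor of the product of a
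  mixing measure and an independent field. They are distinct, since the law of
  the Edwards--Sokal configuration and the colour of its infinite cluster are
  determined by the Gibbs measure.
\end{proof}

\end{document}
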